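\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\gol}{\mathcal{G}}
\newcommand{\hol}{\mathcal{H}}
\newcommand{\kol}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{Closed bi-Lagrangian manifolds need not be aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the topology of closed bi-Lagrangian (para-K\"ahler)
manifolds. We determine which of the natural symplectic torus bundles over a
closed hyperbolic surface with Fuchsian monodromy carry a bi-Lagrangian
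structure: the first Chern class is the only obstruction. This gives closed
bi-Lagrangian six-manifolds with non-solvable fundamental group and
arbitrarily large first Betti number. We use them to construct, for every
$k\geq2$, a closed bi-Lagrangian manifold whose $k$-th homotopy group is not
finitely generated.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{bi-Lagrangian structure} on a symplectic manifold $(M,\omega)$ is a
pair $\fol,\gol$ of everywhere transverse Lagrangian foliations. Such a pair is
also known as a \emph{Lagrangian $2$-web} \cite{Tab}, a \emph{K\"unneth
structure} \cite{HK} or a \emph{para-K\"ahler structure} \cite{EST}.

Locally these structures are plentiful. Tabachnikov \cite{Tab} found them on
spaces of rays and among tangent spaces of Lagrangian submanifolds. Domitrz and
Zubilewicz \cite{DZ} studied the curvature of his examples (see also
\cite{Kur}), and showed that flatness of any bi-Lagrangian structure is
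detected on surfaces equipped with an area form and two transverse foliations.

Closed examples are scarce. In dimension two there is only the torus, and the
topological classification in higher dimensions is the first open problem
listed in \cite{EST}. The usual constructions produce nilmanifolds,
solvmanifolds and related torus bundles \cite{Ham,HK}, while additional metric
assumptions force flatness \cite{HK,Pod}. To our knowledge, all closed examples
in the literature are aspherical and have virtually solvable fundamental group,
even if only one Lagrangian foliation is required. This is in marked contrast
with the variety of manifolds which satisfy the basic necessary condition
$c_1=0$ in real cohomology \cite{FP}. We show that neither asphericity nor
solvability is forced by a bi-Lagrangian structure.

\medskip
The first part of the paper deals with torus bundles. Let
$\Gamma\subset\mathrm{SL}(2,\R)$ be a torsion-free cocompact lattice, let
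$\Sigma=\Gamma\backslash\mathbb{H}^2$ have genus $g$, and fix an area form
$\sigma$ on $\Sigma$. The standard representation of $\Gamma$ defines a flat
plane bundle $V\to\Sigma$. We give $V$ a flat area form $\omega_V$ whose sign
makes the Euler number of $V$ equal to $g-1$, rather than $1-g$. Let $U$ be a
real vector space with a symmetric bilinear form of signature $(p,q)$, and
suppose that the flat symplectic bundle $E=V\otimes U$ contains a flat bundle of
lattices $\Lambda$. Then
\begin{equation}\label{eq:M}
  M=E/\Lambda,\qquad \omega=\sigma+\omega_E
\end{equation}
is a closed symplectic manifold of dimension $2+2(p+q)$.

Such lattices exist. Let $\mathcal{O}$ be an order in an indefinite quaternion
division algebra over $\mathbb{Q}$, and let $\Gamma$ be a torsion-free subgroup
of finite index in its group of units of norm one. Then $\Gamma$ preserves
$\mathcal{O}\subset M_2(\R)=\R^2\otimes\R^2$. The resulting bundles with fibre
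$T^4$ are Kuga's families of abelian surfaces over Shimura curves \cite{Kuga}.

\begin{thm}\label{thm:bundles}
For the symplectic manifold \eqref{eq:M} the following conditions are
equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item $(M,\omega)$ admits a bi-Lagrangian structure.
\item $(M,\omega)$ admits a Lagrangian foliation.
\item $c_1(M,\omega)=0$ in real cohomology.
\item $p-q=2$.
\end{enumerate}
In particular, there are closed bi-Lagrangian six-manifolds which fibre over
surfaces of arbitrarily large genus.
\end{thm}

Six is the lowest dimension in which the first Betti number of closed
bi-Lagrangian manifolds is unbounded, because a closed symplectic four-manifold
with torsion $c_1$ has $b_1\leq4$ \cite{Bauer,Li}.

The proof, given in Section \ref{sec:bundles}, starts from a pair of transverse
foliations of $\Sigma$ with three-pronged singular points. Over most of
$\Sigma$, a leaf in $M$ is the product of one of these curves with a Lagrangian
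plane in the fibre. The singular points disappear in $M$: near them the leaves
become graphs of solutions of a Monge--Amp\`ere equation. The region of graphs
has long ends, which we spiral onto closed curves as in Reeb's turbulization.
The hyperbolic monodromy of $V$ is what makes the result smooth.

\medskip
The second part of the paper uses these six-manifolds as building blocks.

\begin{thm}\label{thm:homotopy}
For every $n\geq3$ there is a closed connected bi-Lagrangian manifold $N$ of
dimension $6n-2$ which has the $(n-1)$-skeleton of the torus $T^n$ as a homotopy
retract. In particular, $\pi_{n-1}(N)$ has a free abelian direct summand of
infinite rank, and $N$ is not aspherical.
\end{thm}

The manifold $N$ is a fibre of a map $M^n\to T^2$. This is modelled on the
construction by Dimca, Papadima and Suciu \cite{DPS} of projective manifolds
inside products of curves. The new point, treated in Section
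\ref{sec:homotopy}, is that $N$ inherits two Lagrangian foliations which can be
made transverse by a symplectic isotopy.

All our examples have infinite fundamental group. We do not decide whether a
closed simply connected manifold, for instance the K3 surface, can be
bi-Lagrangian.

\section{Preliminaries on invariant Lagrangian foliations}

Let $E$ be a flat symplectic vector bundle over a surface $S$ with area form
$\sigma$. We equip the total space with $\sigma+\omega_E$. A foliation of the
total space is \emph{invariant} if it is preserved by fibrewise translations by
local flat sections. Its tangent bundle is then given by a subbundle of
$TS\oplus E$, which we denote by the same letter, and we call it a foliation
\emph{over $S$}. Invariant foliations descend to $E/\Lambda$ for every flat
bundle of lattices $\Lambda$.

The existence of a transverse pair of invariant Lagrangian foliations over a
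closed surface depends on $\sigma$ only through its orientation. Indeed, a
dilation of the fibres, followed by a rescaling of the symplectic form, changes
the total area arbitrarily. Moser's theorem then applies, since an isotopy of
$S$ lifts to $E$ by parallel transport.

If $\hol$ is any line field on $S$ and $L\subset E$ is a flat Lagrangian
subbundle, then $\hol\oplus L$ is an invariant Lagrangian foliation. We call it
\emph{split}. In rank two, all invariant Lagrangian foliations have a simple
local form.

\begin{lem}\label{lem:normal}
Let $V$ be a plane with $\omega_V=dQ\wedge dP$, and let $\fol$ be an invariant
Lagrangian foliation of $S\times V$ with $\partial_Q\notin\fol$ everywhere. Then
$\fol\cap\ker dP$ projects onto a line field $\hol$ on $S$. In local coordinates
with $\hol=\ker dy$ and $\sigma=dx\wedge dy$, the foliation is given by
\begin{equation}\label{eq:normal}
  dy=a\,dP,\qquad dQ=(\kappa-xaa')\,dP-a\,dx,
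\end{equation}
for some functions $a=a(y)$ and $\kappa=\kappa(y)$. Conversely, any two such
functions define an invariant Lagrangian foliation by \eqref{eq:normal}.
\end{lem}

\begin{proof}
As $\fol$ is Lagrangian, $\partial_Q\notin\fol$ means that $dP$ does not vanish
on $\fol$. Hence $\fol$ is spanned by vector fields
\[
  X_1=\partial_x+c\,\partial_Q,\qquad
  X_2=\partial_P+a\,\partial_y+k\,\partial_Q,
\]
with coefficients depending on $x,y$. Their span is Lagrangian exactly when
$c=-a$. In that case
$[X_1,X_2]=a_x\partial_y+(k_x+aa_y)\partial_Q$, which lies in the span only if
it vanishes. So integrability is equivalent to $a=a(y)$ and $k=\kappa(y)-xaa'$.
\end{proof}

We call $\hol$ the \emph{reduction} of $\fol$ along the $Q$-axis. Along the curve
$C=\{x=0\}$, the line $\fol\cap(TC\oplus V)$ is spanned by $X_2$, so its
projection to $V$ has slope $dQ/dP=\kappa$. On an interval where $a=0$ and
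$\kappa$ is constant, the foliation is split.

\section{Bi-Lagrangian structures on torus bundles}\label{sec:bundles}

\subsection{The model at a singular point}

The form $\omega_V$ orients the projective line $\mathbb{P}(V)$. We write
$[f,f']$ for the positively oriented arc from $f$ to $f'$. Indices $j$ are taken
modulo $3$.

\begin{lem}\label{lem:hexagon}
Let $f_1,f_2,f_3\in\mathbb{P}(V)$ be distinct lines in positive cyclic order, and
let each $\bar f_j$ be a sufficiently small positive displacement of $f_j$. Let
$J_j$ and $\bar J_j$ be neighbourhoods of $[f_j,f_{j+1}]$ and
$[\bar f_j,\bar f_{j+1}]$. There are a convex hexagon $H\subset(\R^2,\sigma)$,
with sides $\bar C_1,C_1,\bar C_2,C_2,\bar C_3,C_3$ in counterclockwise order,
and transverse invariant Lagrangian foliations $\fol,\gol$ over a neighbourhood
of $H$, with the following properties.
\begin{enumerate}[label=$(\alph*)$]
\item Near $C_j$, the foliation $\fol$ is the sum of $f_j$ and the line field
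parallel to $C_j$. Near $\bar C_j$, the foliation $\gol$ is the sum of
$\bar f_j$ and the line field parallel to $\bar C_j$.
\item At each point of $\bar C_{j+1}$, the space
$\fol\cap(T\bar C_{j+1}\oplus V)$ is a line which projects onto an element of
$J_j$. At each point of $C_j$, the space $\gol\cap(TC_j\oplus V)$ is a line which
projects onto an element of $\bar J_j$.
\end{enumerate}
\end{lem}

The map $\varphi$ used below is a version of the area-preserving map from the
coamoeba to the amoeba of a complex line. It is known from the dimer model
\cite{KOS}, and its graph is closely related to the Lagrangian pair of pants
\cite{Mat}.

\begin{proof}
Identify $V$ with the Euclidean plane $\R^2$ so that $\omega_V$ corresponds to
$-\sigma$. Positive rotations in $V$ are then clockwise. Choose unit vectors
$\nu_j\in f_j$ having a vanishing positive linear combination. They are in
counterclockwise order, because the lines $f_j$ are in clockwise order. Let
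$\bar\nu_j\in\bar f_j$ be the unit vector close to $\nu_j$. The counterclockwise
order of all six vectors is $\bar\nu_1,\nu_1,\bar\nu_2,\nu_2,\bar\nu_3,\nu_3$,
and no two of them are parallel. Consider the triangles
\[
  T=\{z:\langle z,\nu_j\rangle\leq1\text{ for all }j\},\qquad
  \bar T=\{z:\langle z,\bar\nu_j\rangle\leq1\text{ for all }j\}.
\]

\emph{The hexagon.} On $T$, the function $\langle\cdot,\bar\nu_{j+1}\rangle$ has a
maximum greater than $1$, attained only at the vertex between the edges $j$ and
$j+1$. Let $\bar h_{j+1}>1$ be slightly smaller than this maximum. In the same
way let $h_j>1$ be slightly smaller than the maximum of
$\langle\cdot,\nu_j\rangle$ on $\bar T$. Put
\[
  H=\{z:\langle z,\nu_j\rangle\leq h_j,\
        \langle z,\bar\nu_j\rangle\leq\bar h_j\text{ for all }j\},
\]
and let $C_j,\bar C_j$ be the sides with normals $\nu_j,\bar\nu_j$. The side
$\bar C_{j+1}$ contains in its interior a short chord of $T$ which cuts off the
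vertex between the edges $j$ and $j+1$. The side $C_j$ similarly cuts off a
vertex of $\bar T$. Since $\bar\nu_{j+1}$ is a positive combination of $\nu_j$
and $\nu_{j+1}$, no point of $H$ lies on or beyond two edge lines of $T$. The
same holds for $\bar T$.

\emph{A continuous model.} Let $\ell_1,\ell_2,\ell_3$ be the affine functions
which vanish on the respective edges of $T$ and have sum $\pi$. In the interior
of $T$ set
\begin{equation}\label{eq:phi}
  \varphi=c\sum_j\log(\sin\ell_j)\,\nabla\ell_j,\qquad\text{so that}\qquad
  d\varphi=c\sum_j\cot\ell_j\;\nabla\ell_j\otimes d\ell_j .
\end{equation}
The identity $\sum_{i<j}\cot\ell_i\cot\ell_j=1$ shows that $\det d\varphi$ is a
positive constant, and we choose $c>0$ to make it $1$. The symmetric matrix
$d\varphi$ is positive definite where all $\ell_j=\pi/3$, hence everywhere. The
translates of the graph of $\varphi$ form an invariant Lagrangian foliation
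$\fol^0$.

This foliation extends analytically across each open edge. To see this for the
first edge, let $t$ be parallel to it and let $d\ell_1(w)=1$. The vectors
\[
  (t,d\varphi(t)),\qquad \tan\ell_1\cdot(w,d\varphi(w))
\]
span $\fol^0$ and are analytic across the edge. On the edge the second one equals
$(0,c\nabla\ell_1)$. Moreover $\cot\ell_2+\cot\ell_3=0$ there, so
$\langle d\varphi(t),t\rangle=0$. Thus $\fol^0=\R t\oplus f_1$ on the edge.

Beyond the $j$-th edge we do not use the analytic extension. Instead we define
$\fol^0$ as the sum of $f_j$ and the line field parallel to that edge. This gives
a continuous plane field over a neighbourhood of $H$. Define $\gol^0$ in the same
way from $\bar T$, using the graph of $-\bar\varphi$, where $\bar\varphi$ is the
map \eqref{eq:phi} for $\bar T$.

The two plane fields are transverse. Where both are graphs, this holds because
$d\varphi+d\bar\varphi$ is positive definite. Where one is $\R t\oplus t^\perp$
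and the other is a graph, it holds because a definite matrix does not map $t$
into $t^\perp$. Where both are split, it holds because no edge of $T$ is parallel
to an edge of $\bar T$.

Property $(a)$ is clear. We check $(b)$ for $\fol^0$, taking $j=1$; the case of
$\gol^0$ is identical. Off the open chord of $T$ in $\bar C_2$, the projected line
is $f_1$ or $f_2$. On the chord write $\ell_1=\alpha\tau$ and
$\ell_2=\beta(1-\tau)$, where $0<\tau<1$. The chord is short, so
$0<\alpha,\beta<\pi/2$. We have
\[
  \varphi=c\log\frac{\sin\ell_1}{\sin(\ell_1+\ell_2)}\,\nabla\ell_1
         +c\log\frac{\sin\ell_2}{\sin(\ell_1+\ell_2)}\,\nabla\ell_2 .
\]
The derivative of the first logarithm with respect to $\tau$ is
\[
  \alpha\big(\cot\ell_1-\cot(\ell_1+\ell_2)\big)+\beta\cot(\ell_1+\ell_2)>0,
\]
and by symmetry that of the second is negative. So $d\varphi/d\tau$ is a positive
combination of $-\nu_1$ and $\nu_2$, and it spans a line in $[f_1,f_2]$.

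\emph{Smoothing.} Transversality and $(b)$ are open conditions in the $C^0$
topology. It therefore suffices to smooth $\fol^0$ and $\gol^0$ by $C^0$-small
changes near the edges. Take a compact segment of the $j$-th open edge of $T$
whose interior contains the part of this edge lying in $H$. Apply Lemma
\ref{lem:normal} to the analytic extension along this segment, with any $Q$-axis
other than $f_j$. The edge is a leaf of the reduction, say $y=0$, with $T$ on the
side $y\geq0$. We have $a(0)=0$, and $\kappa(0)$ is the slope of $f_j$.

Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[2,\infty)$. For small $\delta>0$, replace $a$ and $\kappa$ by
\[
  \tilde a=\chi(y/\delta)\,a,\qquad
  \tilde\kappa=\kappa(0)+\chi(y/\delta)\big(\kappa-\kappa(0)\big).
\]
On $0\leq y\leq2\delta$ we have $\tilde a=O(\delta)$ and $\tilde a'=O(1)$. Thus the
coefficients in \eqref{eq:normal} change by $O(\delta)$. On $0\leq y\leq\delta$
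the new foliation is split, with constant line $f_j$, so we may alter its line
field freely there. This line field is $O(\delta)$-close to the direction of the
edge, and we interpolate it to be parallel to the edge near $y=0$. The result fits
smoothly with $\fol^0$ beyond the edge. Do the same for all edges of $T$ and
$\bar T$.
\end{proof}

\subsection{Lines over a pair of pants}

Let $\Pi\subset\Sigma$ be a pair of pants with geodesic boundary. We present it as
a union of three \emph{faces} $[0,4]\times\R/\Z$, with coordinates $(r,s)$ and
orientation $dr\wedge ds$. The faces are glued along $r=0$ to a theta graph with
three edges of length $1/2$. In each face the two vertices $v_1,v_2$ lie at $s=0$
and $s=1/2$. At a vertex we number the edges counterclockwise. In the face between
the edges $j$ and $j+1$, the coordinate $s$ increases as one comes in along the
edge $j$ and leaves along the edge $j+1$.

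Trivialize the flat bundle $V$ over the universal cover of a face. The deck
transformation $s\mapsto s+1$ acts on the fibre by a hyperbolic matrix $A$. Let
$L^-$ and $L^+$ be its repelling and attracting lines. We identify $\mathbb{P}(V)$
with the circle at infinity of $\mathbb{H}^2$. The limit set of $\Pi$ lies in the
closure of one of the two open arcs between $L^-$ and $L^+$. Call this arc $I$, and
order it from $L^-$ to $L^+$.

The matrix $A$ moves every point of $I$ forward. Each pair of pants lies on the
same side of its boundary curves, when these are oriented by $s$. Hence the forward
direction is the same direction of rotation of $\mathbb{P}(V)$, for all faces of
all pairs of pants in $\Sigma$. \emph{We choose the sign of $\omega_V$ so that this
direction is positive.} We shall see at the end that this is the sign fixed in the
introduction.

\begin{lem}\label{lem:lines}
Let $v$ be one of the vertices. There are lines $\xi,\bar\xi$ in the fibre of $V$
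over the other vertex whose parallel transports $f_j,\bar f_j$ to $v$ along the
three edges satisfy the hypotheses of Lemma \ref{lem:hexagon}. Moreover, in the
face between the edges $j$ and $j+1$,
\[
  f_{j+1}=Af_j,\qquad \bar f_{j+1}=A\bar f_j,\qquad
  f_j<\bar f_j<f_{j+1}<\bar f_{j+1}\quad\text{in }I .
\]
\end{lem}

\begin{proof}
Take $\xi$ in the limit set of $\Pi$, but not an endpoint of a lift of a boundary
geodesic. Let $A_j$ and $I_j$ belong to the face between the edges $j$ and $j+1$.
The matrix $A_j$ is parallel transport from $v$ along the edge $j$ and back along
the edge $j+1$. Thus $f_{j+1}=A_jf_j$ and $A_3A_2A_1=1$, and $[f_j,f_{j+1}]$ is a
non-degenerate arc in $I_j$.

Let $\tilde A_j$ be the lift of $A_j$ to the universal cover of $\mathbb{P}(V)$
which has fixed points. It moves every point by less than one full turn. The
product $\tilde A_3\tilde A_2\tilde A_1$ is a translation by an integer number $d$
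of turns. Evaluating it at a fixed point of $\tilde A_1$ gives $d<2$. Evaluating it
at a lift of $f_1$ shows that the three arcs $[f_j,f_{j+1}]$ together make $d$
turns, so $d>0$. Hence $d=1$, which means that $f_1,f_2,f_3$ are in positive cyclic
order. For $\bar\xi$ take a small positive displacement of $\xi$.
\end{proof}

\subsection{The structure over a pair of pants}

From now on $E=V_1\oplus V_2$, where $V_1$ and $V_2$ are copies of
$(V,\omega_V)$. Over a face we put $E^\pm=L^\pm\oplus L^\pm$. These are
complementary flat Lagrangian subbundles of $E$.

\begin{prop}\label{prop:pants}
For every sufficiently small $\eps>0$ there are an area form $\sigma$ on $\Pi$ and
transverse invariant Lagrangian foliations $\fol,\gol$ of $E$ over $\Pi$ such that
near each boundary circle
\begin{equation}\label{eq:collar}
  \sigma=\eps\,dr\wedge ds,\qquad
  \fol=\ker(dr-ds)\oplus E^-,\qquad \gol=\ker(dr+ds)\oplus E^+ .
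\end{equation}
\end{prop}

\begin{proof}
The factor $V_k$ will be used to remove the singular point at $v_k$.

\medskip\noindent\emph{Step 1: two foliations of the surface.}
Choose smooth functions $\alpha,\bar\alpha\geq0$ on $[0,4]$, equal to $1$ on
$[0,1]$ and near $4$. We require that $\alpha$ vanish only at $2$ and equal
$(r-2)^2$ nearby, and that $\bar\alpha$ vanish only at $3$ and equal $(r-3)^2$
nearby. On each face put
\[
  \hol=\ker(dr-\alpha\,ds),\qquad \kol=\ker(dr+\bar\alpha\,ds).
\]
Adjacent faces are glued by $(r,s)\mapsto(-r,\mathrm{const}-s)$. So $\hol$ and
$\kol$ are transverse foliations of $\Pi\setminus\{v_1,v_2\}$. On the universal
cover of a face they have first integrals
\[
  y=s-\int_0^r\frac{dt}{\alpha(t)}\quad(r<2),\qquad
  \bar y=s+\int_0^r\frac{dt}{\bar\alpha(t)}\quad(r<3).
\]
Fix $\eta=1/10$. A lift of a vertex lies at $s=n\in\frac12\Z$ and is contained in
the triangle
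\[
  n-\eta\leq y\leq\bar y\leq n+\eta .
\]
The three triangles at $v_k$, one from each face, form a hexagon $H_k^0$. In the
face between the edges $j$ and $j+1$, denote its side $y=n-\eta$ by $C_j$ and its
side $\bar y=n+\eta$ by $\bar C_{j+1}$. The sides $C_j$ are tangent to $\hol$, the
sides $\bar C_j$ are tangent to $\kol$, and their cyclic order is that of Lemma
\ref{lem:hexagon}.

\medskip\noindent\emph{Step 2: inserting the models.}
Apply Lemma \ref{lem:lines} to $v_k$ and $V_k$, obtaining lines $\xi_k,\bar\xi_k$
over the other vertex and their transports $f_j,\bar f_j$. In each face choose
compact intervals $J_j,\bar J_j\subset I$ which are neighbourhoods of the
corresponding arcs and satisfy
\begin{equation}\label{eq:gap}
  \max J_j<\min A\bar J_j .
\end{equation}
This is possible because $f_{j+1}<\bar f_{j+1}=A\bar f_j$. Lemma \ref{lem:hexagon}
gives a hexagon $H_k$ and two foliations with fibre $V_k$. In the other factor
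$V_l$, $l\neq k$, we have the lines $\xi_l\neq\bar\xi_l$ over $v_k$. Add $\xi_l$ to
$\fol$ and $\bar\xi_l$ to $\gol$. We obtain transverse invariant Lagrangian
foliations of $E$ near $H_k$.

Define two line fields near $\partial H_k$. Near $C_j$, let $\hol$ be the line
field of the split foliation $\fol$. Near $\bar C_{j+1}$, let $\hol$ be the
reduction of $\fol$, in the factor $V_k$, along the line $L^+$ of the corresponding
face. Since $L^+\notin J_j$, Lemma \ref{lem:hexagon}$(b)$ shows that this reduction
is defined and transverse to the side. The two definitions agree near the corners.
Define $\kol$ in the same way from $\gol$, reducing along $L^-$ near $C_j$.

There is an orientation-preserving diffeomorphism between neighbourhoods of
$\partial H_k$ and $\partial H_k^0$ which matches the sides and both line fields.
Indeed, near each side choose a first integral of the foliation tangent to that
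side, vanishing on it and increasing outwards. This gives coordinates at the
corners. Then extend, along each side, the first integral of the crossing foliation
from the two ends. After suitable constants are added and signs chosen, these
functions can be matched with $y$ and $\bar y$.

Use this diffeomorphism to replace $H_k^0$ by $H_k$. The diffeomorphism type of
$\Pi$ and the flat bundle are unchanged.

\medskip\noindent\emph{Step 3: the area form.}
Keep the area form of the model on $H_k$. Outside the hexagons, interpolate it to
$\eps\,dr\wedge ds$ within a layer of width $\eps$, using a convex combination.
Away from the corners, take the cut-off function to depend only on $\bar y$ along
the sides $\bar C_j$, and only on $y$ along the sides $C_j$. Call the result
$\sigma$.

\medskip\noindent\emph{Step 4: extending the foliations.}
Work on the universal cover of one face. Choose coordinates $(P_k,Q_k)$ on $V_k$
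with $\omega_V=dQ_k\wedge dP_k$, such that $L^-$ is the $P_k$-axis and $L^+$ is the
$Q_k$-axis. Then $A(P_k,Q_k)=(\lambda^{-1}P_k,\lambda Q_k)$ with $|\lambda|>1$.

For $n\in\frac12\Z$, the leaves of $\hol$ with $|y-n|\leq\eta$ leave the hexagon at
$n$ through its side $\bar y=n+\eta$. They form a band which meets no other hexagon
or layer. On this band, for $r<2$, define $x$ by $dx\wedge dy=\sigma$ and $x=0$ on
that side.

If $n$ is a lift of $v_k$, Lemma \ref{lem:normal} describes the model near that side
by functions $a_k(y),\kappa_k(y)$, which do not depend on $\eps$. Near $y=n\pm\eta$
we have $a_k=0$, and $\kappa_k$ is the slope of the appropriate transport of $\xi_k$.
Between consecutive bands belonging to $v_k$, we may therefore extend $a_k$ by zero
and $\kappa_k$ by a constant. The resulting smooth functions on $\R$ satisfy
\begin{equation}\label{eq:equiv}
  a_k(y+1)=\lambda a_k(y),\qquad \kappa_k(y+1)=\lambda^2\kappa_k(y).
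\end{equation}
Outside the hexagons and for $r<2$, define $\fol$ by
\begin{equation}\label{eq:F}
  dy=a_1\,dP_1+a_2\,dP_2,\qquad
  dQ_k=(\kappa_k-xa_ka_k')\,dP_k-a_k\,dx\quad(k=1,2).
\end{equation}
The function $x$ is needed only on the bands. Near any value of $y$, one of the two
factors has $a_k=0$ and $\kappa_k$ constant. So \eqref{eq:F} is locally the product
of \eqref{eq:normal} with a line, and it defines an invariant Lagrangian foliation.

By \eqref{eq:equiv} this foliation descends to the face, and by construction it
agrees with the models near the hexagons. Near the edges of the theta graph, outside
the hexagons, it is the sum of $\hol$ and the transports of $\xi_1,\xi_2$. Hence the
definitions in adjacent faces agree. For $r\geq2$ put $\fol=\hol\oplus E^-$.

We check smoothness at $r=2$. For $r\geq1$ we have $x=\eps r+c(y)$ on the bands, with
$c$ smooth and periodic. The first equation in \eqref{eq:F} reads
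\[
  dr=\alpha\,ds-\alpha(a_1\,dP_1+a_2\,dP_2).
\]
As $r\uparrow2$, we have $y=s-(2-r)^{-1}+\mathrm{const}$. By \eqref{eq:equiv}, the
functions $a_k,\kappa_k$ and all their derivatives decay exponentially as
$y\to-\infty$, while each derivative of $y$ grows only polynomially in $(2-r)^{-1}$.
So all terms containing $a_k$ or $\kappa_k$ vanish to infinite order at $r=2$. The
remaining equations are $dr=\alpha\,ds$ and $dQ_1=dQ_2=0$, which define
$\hol\oplus E^-$.

The foliation $\gol$ is extended in the same way along $\kol$, with $(Q_k,-P_k)$ in
place of $(P_k,Q_k)$. For $r<3$ its equations are
\begin{equation}\label{eq:G}
  d\bar y=\bar a_1\,dQ_1+\bar a_2\,dQ_2,\qquad
  dP_k=(\bar\kappa_k+\bar x\,\bar a_k\bar a_k')\,dQ_k+\bar a_k\,d\bar x .
\end{equation}
Here $\bar x$ vanishes on the side $y=n-\eta$ and $d\bar x\wedge d\bar y=\sigma$, and
$\bar\kappa_k(\bar y)$ is a reciprocal slope. The functions $\bar a_k,\bar\kappa_k$
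decay exponentially as $\bar y\to+\infty$. Thus $\gol$ extends smoothly by
$\kol\oplus E^+$ for $r\geq3$. Formula \eqref{eq:collar} holds near $r=4$.

\medskip\noindent\emph{Step 5: transversality.}
Over the hexagons and for $r\geq3$ there is nothing to prove. Suppose $2\leq r<3$. A
vector in $\fol\cap\gol$ has $dQ_1=dQ_2=0$, so $d\bar y=0$ by \eqref{eq:G}. Its base
component lies in $\hol\cap\kol=0$, and then \eqref{eq:G} gives $dP_1=dP_2=0$.

It remains to treat points with $r<2$ outside the interiors of the hexagons. We claim
that at all such points
\begin{equation}\label{eq:slopes}
  0<\kappa_k(y)\,\bar\kappa_k(\bar y)\leq c_0<1\qquad(k=1,2),
\end{equation}
with $c_0$ independent of the point and of $\eps$. Take $k=1$; the other case differs
by a shift of $1/2$. Let $J,\bar J$ be the intervals belonging to the vertex at $s=0$,
and let $n$ be the largest integer with $n+\eta\leq\bar y$. Then $y\leq n+1-\eta$,
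since otherwise the point would be interior to the hexagon at $n+1$. By Lemma
\ref{lem:hexagon}$(b)$, the line of slope $\kappa_1(y)$ lies in $I$ and is at most
$\max A^nJ$. The line of slope $1/\bar\kappa_1(\bar y)$ lies in $I$ and is at least
$\min A^{n+1}\bar J$. On $I$ the slope has constant sign and increasing absolute value,
and $A$ multiplies all slopes by $\lambda^2$. So \eqref{eq:slopes} follows from
\eqref{eq:gap}.

We may assume $0\leq s\leq1$, so that $y\leq1$ and $\bar y\geq0$. In this range
$a_k,a_k',\kappa_k,\bar a_k,\bar a_k',\bar\kappa_k$ are bounded. Consider a vector in
$\fol\cap\gol$ with fibre component $e\in E$. By \eqref{eq:F} and \eqref{eq:G}, the
values of $dy$ and $d\bar y$ on it are $O(|e|)$.

Use $(y,\bar y)$ as coordinates. On the supports of $a_1$ and $a_2$, Step 3 gives
\[
  x=O(\eps),\qquad \partial x/\partial y=O(\eps),
\]
and also $\partial x/\partial\bar y=O(\eps)$ outside the layer. These estimates are
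uniform up to $r=2$, because
$dr=(d\bar y-dy)/(\alpha^{-1}+\bar\alpha^{-1})$. In the part of the layer where some
$a_k\neq0$, we have $\bar a_1=\bar a_2=0$, so $d\bar y$ vanishes on our vector. In
either case $a_k\,dx$ takes a value $O(\eps|e|)$ on it. The same argument applies to
$\bar x$. The equations therefore reduce to
\[
  dQ_k=\kappa_k\,dP_k+O(\eps|e|),\qquad dP_k=\bar\kappa_k\,dQ_k+O(\eps|e|).
\]
By \eqref{eq:slopes} this gives $|e|=O(\eps|e|)$, so $e=0$ for small $\eps$. Then
$dy=d\bar y=0$, and the vector vanishes.
\end{proof}

\subsection{Passing to the closed surface}

\begin{thm}\label{thm:closed}
The bundle $E=V\oplus V$ carries transverse invariant Lagrangian foliations over
$\Sigma$, for a suitable area form. They can be chosen to have the form
\eqref{eq:collar} on a non-separating annulus.
\end{thm}

\begin{proof}
Take a cycle with $2g-2$ vertices and double every second edge. This trivalent graph
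is bipartite and has no separating edge. It is dual to a decomposition of $\Sigma$
into pairs of pants, which we make geodesic and colour black and white. Apply
Proposition \ref{prop:pants} to each pair of pants, with a common $\eps$. On the white
ones, exchange the names of $\fol$ and $\gol$.

Along a curve of the decomposition, the coordinates $s$ on the two sides run in
opposite directions. So $E^+$ on one side is $E^-$ on the other. After the exchange of
names, the fibre parts of $\fol$ agree, and so do those of $\gol$. The gluing
$(r,s)\mapsto(\mathrm{const}-r,-s)$ preserves $dr\wedge ds$ and each of the line fields
$\ker(dr\pm ds)$. Hence the base parts of $\fol$ and $\gol$ are interchanged across the
curve.

To correct this, insert an annulus over which both foliations are split with the given
fibre parts. Across it, rotate the two line fields simultaneously through a right
angle. They stay transverse, which completes the construction. A boundary collar of a
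black pair of pants is the required annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundles}]
Write $e(V)$ for the Euler number of $V$. A symplectic vector bundle with a Lagrangian
subbundle is a complexification, so it has $2c_1=0$. By Theorem \ref{thm:closed} this
applies to $T\Sigma\oplus V\oplus V$, giving $2-2g+2e(V)=0$. Thus the sign of
$\omega_V$ used in this section is the one fixed in the introduction.

The implications $(a)\Rightarrow(b)\Rightarrow(c)$ are now clear. The bundle $TM$ is
the pullback of $T\Sigma\oplus E$, so the value of $c_1(M)$ on the zero section is
$(p-q-2)(g-1)$. Hence $(c)\Rightarrow(d)$.

If $p-q=2$, then $U$ is the orthogonal sum of a Euclidean plane and a space
$U_+\oplus U_-$, where $U_\pm$ are isotropic. Add the flat subbundles $V\otimes U_+$
and $V\otimes U_-$ to the two foliations of Theorem \ref{thm:closed}. The resulting
invariant foliations descend to $E/\Lambda$, and we have seen that the choice of
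$\sigma$ is immaterial. This proves $(a)$.

For the last assertion, use the quaternionic lattices with $(p,q)=(2,0)$ and pass to
subgroups of finite index in $\Gamma$.
\end{proof}

\section{Bi-Lagrangian manifolds with higher homotopy}\label{sec:homotopy}

\subsection{A submanifold of the product}

Let $M\to\Sigma$ be one of the six-manifolds just constructed. After rescaling $\omega$
and $r$, the annulus of Theorem \ref{thm:closed} has coordinates
$(r,\theta)\in[-3,3]\times\R/\Z$ in which $\sigma=dr\wedge d\theta$ and
\begin{equation}\label{eq:annulus}
  \fol=\R(\partial_\theta+b\,\partial_r)\oplus E^-,\qquad
  \gol=\R(\partial_\theta-b\,\partial_r)\oplus E^+,
\end{equation}
where $b=b_0$ is a positive constant.

The annulus is non-separating and $g\geq2$. Hence there is a one-holed torus in $\Sigma$
disjoint from it. We can extend $\theta$ to a smooth map $\Sigma\to\R/\Z$ which vanishes
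on this one-holed torus and on an arc joining it to the point $(r,\theta)=(-3,0)$ outside
the annulus. Functions on $\Sigma$ will also be regarded as functions on $M$.

Let $Z$ be the vector field on $M$ with $\iota_Z\omega=d\theta$. Over the annulus it is
the horizontal lift of $\partial_r$. Its flow $\Phi^t$ preserves $\omega$ and $\theta$.

Fix $n\geq3$ and a small $\delta>0$. In \eqref{eq:annulus} replace $b_0$ by a smooth
function $b(r)$ with zero set $[-\delta,\delta]$, such that
\[
  0\leq b(r)\leq2b_0|r|,\qquad b(r)=b_0\quad\text{for }|r|\geq1 .
\]
The modified $\fol,\gol$ are still Lagrangian foliations, although they are not
transverse over $|r|\leq\delta$. Let $\zeta\colon\Sigma\to\R/\Z$ be a smooth map which
vanishes outside $\{|r|<\delta\}$. Inside this strip, let it be a function of $r$ which
increases from $0$ to $1$ with $\zeta'>0$. Then $\zeta$ is constant on the leaves of both
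foliations. Put
\begin{equation}\label{eq:N}
  N=\Big\{(w_1,\ldots,w_n)\in M^n:\
     \sum_i\zeta(w_i)=\tfrac12,\ \ \sum_i\theta(w_i)=0\Big\}.
\end{equation}
A subscript $i$ will refer to the $i$-th factor. At every point of $N$, at least one
$w_i$ satisfies $|r_i|<\delta$.

\begin{prop}\label{prop:N}
For sufficiently small $\delta$, the set $N$ is a closed symplectic submanifold of
$M^n$ of codimension two, and it admits a bi-Lagrangian structure.
\end{prop}

\begin{proof}
The Hamiltonian vector field of $\sum\theta_i$ is $\sum Z_i$. Along $N$, the derivative
of $\sum\zeta_i$ in this direction is $\sum\zeta'(r_i)>0$, where terms with $w_i$
outside the strip are read as zero. So $N$ is a symplectic submanifold of dimension
$6n-2$.

The function $\sum\zeta_i$ is constant on the leaves of the product foliation $\fol^n$.
The differential of $\sum\theta_i$ does not vanish on these leaves along $N$, because
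$\partial_{\theta_i}\in\fol^n$ whenever $|r_i|<\delta$. Hence $\fol^n$ cuts out a
foliation $\fol_N$ of $N$ with isotropic leaves of dimension $3n-1$, that is, a
Lagrangian foliation. Likewise $\gol^n$ cuts out a Lagrangian foliation $\gol_N$.

We now move $\fol_N$ to make it transverse to $\gol_N$. Put $\tau_i=5i\delta$ and
\[
  W=\sum_i(\tau_i-\mu)Z_i,\qquad
  \mu=\frac{\sum_i\tau_i\,\zeta'(r_i)}{\sum_i\zeta'(r_i)}\in[0,5n\delta].
\]
The field $W$ is tangent to $N$. Its contraction with the symplectic form of $N$ is the
closed form $\sum\tau_i\,d\theta_i$. So its time-one map $\Psi$ is a symplectomorphism of
$N$. Since the fields $Z_i$ commute,
\[
  \Psi(w)_i=\Phi^{t_i}(w_i),\qquad t_i=\tau_i-m(w),
\]
for a smooth function $m\colon N\to[0,5n\delta]$. We claim that $\Psi_*\fol_N$ is
transverse to $\gol_N$.

Let $u\in\fol_N$ be a vector at $w$ with $d\Psi(u)\in\gol_N$. Let $X_i=d\Phi^{t_i}(u_i)$,
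with $t_i$ held fixed, and let $Y_i$ be the components of $d\Psi(u)$. With $c=dm(u)$ we
have
\begin{equation}\label{eq:XY}
  X_i\in\Phi^{t_i}_*\fol,\qquad Y_i\in\gol,\qquad
  X_i-Y_i=c\,Z_i,\qquad \sum_i d\theta(X_i)=0 .
\end{equation}
Below, $r_i$ refers to the point $\Psi(w)_i$. Call $i$ \emph{inner} if this point lies
over $\{|r|\leq2\}$, and \emph{outer} otherwise.

Outside $\{|r|\leq1\}$ the foliations are transverse and independent of $\delta$. Since
$|t_i|\leq5n\delta$, compactness gives $|X_i|\leq C|c|$ for outer $i$, with $C$
independent of small $\delta$.

For inner $i$, formulas \eqref{eq:annulus} and \eqref{eq:XY} show that $X_i$ has no fibre
component. It is therefore determined by $d\theta(X_i)$, and
\begin{equation}\label{eq:B}
  B_i\,d\theta(X_i)=c,\qquad\text{where }B_i=b(r_i-t_i)+b(r_i)\geq0 .
\end{equation}
If $B_i=0$, then $|t_i|\leq2\delta$. The numbers $t_i$ differ pairwise by at least
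$5\delta$, so at most one $B_i$ vanishes.

We show that $c=0$. If some $B_i$ vanishes, this follows from \eqref{eq:B}. Otherwise
\eqref{eq:XY} and \eqref{eq:B} give
\[
  |c|\sum_{i\text{ inner}}B_i^{-1}\leq C'|c|,
\]
with $C'$ independent of $\delta$. There is an index with $|r_i|<\delta$, and for it
$B_i\leq2b_0(5n+1)\delta$. For small $\delta$ the inequality thus forces $c=0$.

It follows that $X_i=0$ for all outer $i$ and for all inner $i$ with $B_i\neq0$. At most
one index remains, and for it $X_i=0$ by the last equation in \eqref{eq:XY}. Hence $u=0$,
which proves the claim.
\end{proof}

\subsection{The homotopy retract}

\begin{proof}[Proof of Theorem \ref{thm:homotopy}]
Let $K\subset T^n=(\R/\Z)^n$ be the $(n-1)$-skeleton, that is, the set of points with at
least one coordinate equal to $0$. Choose a map $\psi\colon\Sigma\to\R/\Z$ which is zero
outside the one-holed torus fixed above and has degree one on some loop in it. At each
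point of $N$ some $w_i$ lies over the annulus. So
\[
  R(w)=\big(\psi(w_1),\ldots,\psi(w_n)\big)
\]
defines a map $R\colon N\to K$.

Let $Y$ be the wedge of the circle $\R/\Z$ and the interval $[0,1]$, joined at $0$. Let
$h\colon Y\to[0,1]$ be zero on the circle and the identity on the interval. Define
$\gamma\colon Y\to M$, with image in the zero section, as follows. The interval goes to the
segment $\{\theta=0,\ |r|\leq\delta\}$, parametrized by $\zeta$. The circle starts at
$(r,\theta)=(-\delta,0)$, runs along $\theta=0$ and the chosen arc to the one-holed torus,
goes round the chosen loop and returns the same way. Then
\[
  \theta\circ\gamma=0,\qquad \zeta\circ\gamma=h \bmod 1,
\]
and $\psi\circ\gamma$ is zero on the interval and has degree one on the circle. Consequently
$\gamma^n$ maps the compact polyhedron
\[
  K'=\Big\{(z_1,\ldots,z_n)\in Y^n:\ \sum_i h(z_i)=\tfrac12\Big\}
\]
into $N$.

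Collapsing the interval in each factor gives a surjection $\rho\colon K'\to K$. The preimage
of a point with exactly $k$ zero coordinates is a $(k-1)$-simplex. A surjection of compact
polyhedra whose fibres are simplices is a homotopy equivalence, by Smale's Vietoris theorem
\cite{Smale}.

The composition $R\circ\gamma^n$ equals $\rho$ followed by the self-map of $K$ which applies
$\psi\circ\gamma|_{\R/\Z}$ to each coordinate. This circle map is homotopic to the identity
through maps fixing $0$, so the self-map of $K$ is homotopic to the identity. Thus
$R\circ\gamma^n$ is a homotopy equivalence. Replacing $N$ by the component containing
$\gamma^n(K')$, we find that $K$ is a homotopy retract of $N$. This component is
bi-Lagrangian by Proposition \ref{prop:N}.

For $n\geq3$, the universal cover of $K$ is the $(n-1)$-skeleton of the cubical tiling of
$\R^n$. It is homotopy equivalent to a wedge of $(n-1)$-spheres, one for each cube. So
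$\pi_{n-1}(K)$ is free abelian of infinite rank, and it is a direct summand of
$\pi_{n-1}(N)$.
\end{proof}

\end{document}
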